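# Damped wave equations for Rockland operators: a short proof by an ordinary differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzhansky and Tokmagambetov proved small-data global existence, uniqueness and exponential decay for nonlinear damped wave equations with mass on graded Lie groups. We give a short proof of their theorem. A change of unknown turns the equation into an ordinary differential equation in Hilbert space, for which the norm is a Lyapunov function near the origin. The only input from the group is a Sobolev embedding, which we derive directly from hypoellipticity and scaling. No representation theory, heat kernel or linear decay estimate is used. For operators of degree greater than two, the proof also gives a larger range of exponents in the semilinear case.

## 1. Introduction

### Setting

Let $G$ be a connected, simply connected Lie group with graded Lie algebra $\mathfrak g=\bigoplus_{j\ge1}\mathfrak g_j$. We identify $G$ with $\mathfrak g$ by the exponential map. The dilation $D_r$ acts on $\mathfrak g_j$ as $r^j$. It multiplies Haar measure by $r^Q$, where $Q=\sum_j j\dim\mathfrak g_j$.

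A *positive Rockland operator of degree $\nu$* is a left-invariant hypoelliptic differential operator $\mathcal R$ such that
$$\mathcal R(\varphi\circ D_r)=r^\nu(\mathcal R\varphi)\circ D_r,\qquad (\mathcal R\varphi,\varphi)_{L^2}\ge0\qquad(\varphi\in C_c^\infty(G),\ r>0).$$
The positive integer $\nu$ is even, because the measure-preserving automorphism $D_{-1}$ conjugates $\mathcal R$ to $(-1)^\nu\mathcal R$.

We also write $\mathcal R$ for the Friedrichs extension, which is the only self-adjoint extension [FR, §4.1]. The Sobolev space $H^s$ has the norm
$$\|u\|_{H^s}=\|L^su\|_2,\qquad L=(1+\mathcal R)^{1/\nu}.$$

Fix $b,m>0$ and an integer $0\le\ell\le\nu/2-1$. We study
$$u''+bu'+(\mathcal R+m)u=F(u,\mathcal R^{1/\nu}u,\dots,\mathcal R^{\ell/\nu}u),\qquad (u,u')(0)=(u_0,u_1).\tag{1}$$
Here $F:\mathbb C^{\ell+1}\to\mathbb C$ satisfies
$$F(0)=0,\qquad |F(z)-F(w)|\le C\big(|z|^{p-1}+|w|^{p-1}\big)|z-w|.\tag{2}$$
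As usual for energy solutions, the equation is understood in $H^{-\nu/2}$. This is equivalent to its Duhamel formulation.

**Theorem 1.** *Assume (2), with*
$$p>1,\qquad p\,(Q-\nu+2\ell)\le Q,\tag{3}$$
*and let*
$$0<\gamma<\gamma_*:=\frac b2-\sqrt{\max\Big(\frac{b^2}4-m,\,0\Big)}.$$
*There are $\varepsilon,C>0$ with the following property. If $\|u_0\|_{H^{\nu/2}}+\|u_1\|_2\le\varepsilon$, then (1) has exactly one solution*
$$u\in C([0,\infty);H^{\nu/2})\cap C^1([0,\infty);L^2),$$
*and*
$$\|u(t)\|_{H^{\nu/2}}+\|u'(t)\|_2\le Ce^{-\gamma t}\big(\|u_0\|_{H^{\nu/2}}+\|u_1\|_2\big).\tag{4}$$

### Previous results

Theorem 1 contains all three well-posedness theorems of Ruzhansky and Tokmagambetov [RT], including their endpoint exponents. Each of those theorems asserts decay at some positive exponential rate. We use the numbering of the arXiv version.

| Result in [RT] | Hypotheses there | Case of Theorem 1 |
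|---|---|---|
| Theorem 3.2 | Sub-Laplacian on the Heisenberg group $\mathbb H^n$, $1<p\le1+1/n$ | $Q=2n+2$, $\nu=2$, $\ell=0$ |
| Theorem 4.6 | $Q\ge3$, nonlinearity $f(u)$, $1<p\le Q/(Q-2)$ | $\ell=0$ |
| Theorem 4.7 | $Q\ge3$, nonlinearity with derivatives, $1<p\le Q/(Q-2)$ | $\ell=\nu/2-1$ |

The remark in Section 3 compares the decay statements in detail.

The proof in [RT] has three stages.

1. It diagonalises the linear equation, using the group Fourier transform, the Plancherel theorem and the discreteness of the spectrum of $\pi(\mathcal R)$ in each nontrivial irreducible representation $\pi$. It then estimates the underdamped, critically damped and overdamped modes.
2. It derives Gagliardo–Nirenberg inequalities from the Sobolev inequality. That inequality is quoted from Folland [Fo] and Fischer–Ruzhansky [FR], where it rests on heat kernel theory.
3. It estimates the Duhamel term and runs a global contraction argument in a space with a time weight.

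The same scheme of explicit linear estimates followed by a global contraction was later used for operators with discrete spectrum [RT2], on compact Lie groups [P], and on symmetric spaces [KKR]. The rate $\gamma_*$ appears in [RT2]. The work [DKMR] on the massless equation on graded groups also uses the group Fourier transform. I know of no simpler published proof of the theorems of [RT].

### What is new

The contribution is the proof.

- Stages 1 and 3 are replaced by a change of unknown, the Picard–Lindelöf theorem and the single differential inequality (8). There are no damping regimes to distinguish and no weighted space to construct. Uniqueness in the whole energy class is automatic.
- A reader who accepts the Sobolev embedding, as [RT] does, needs only Sections 2 and 3. Section 4 proves the required embedding from the definition of $\mathcal R$, so the complete argument uses only textbook analysis. The general $L^r$ Gagliardo–Nirenberg inequalities of [RT] are neither used nor reproved.
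- The range (3) is larger than that of [RT] whenever $\ell<\nu/2-1$. For a nonlinearity $f(u)$, it allows $p\le Q/(Q-\nu)$ if $Q>\nu$, and every $p>1$ if $Q\le\nu$. The assumption $Q\ge3$ is not needed.

The individual devices are classical. The unknown $u'+au$ comes from the theory of attractors for damped waves, due to Haraux and to Ghidaglia and Temam; see [Te, Ch. IV]. Conjugation by the undamped flow is the interaction picture; compare [S]. Lemma 4 combines the usual local solvability argument for hypoelliptic operators [Tr, Ch. 52] with Folland's idea of comparing a fundamental solution with its dilates [Fo, §2]. The level-set argument at the end of Section 4 is due to Chemin and Xu [CX], and was extended to general self-adjoint operators by Rumin [R].

## 2. The wave equation as an ordinary differential equation

Let $A\ge0$ be a self-adjoint operator on a Hilbert space $H$. Let $V=\operatorname{Dom}A^{1/2}$, with norm $\|(1+A)^{1/2}u\|$. Let $V^*$ be the completion of $H$ in the norm $\|(1+A)^{-1/2}u\|$.

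**Proposition 2.** *Let $N:V\to H$ be Lipschitz on bounded sets, with $\|N(u)\|\le C\|u\|_V^p$ for some $p>1$. Let $0<\gamma<\gamma_*$. For all sufficiently small data $(u_0,u_1)\in V\times H$, the equation*
$$u''+bu'+(A+m)u=N(u)\quad\text{in }V^*\tag{5}$$
*has exactly one solution $u\in C([0,\infty);V)\cap C^1([0,\infty);H)$ with these data. It satisfies*
$$\|u(t)\|_V+\|u'(t)\|\le Ce^{-\gamma t}\big(\|u_0\|_V+\|u_1\|\big).$$

*Proof.* **Change of unknown.** Fix $a$ with $\gamma<a<\gamma_*$. Then $a<b-a$ and $a(b-a)<m$. Hence
$$B=\big(A+m-a(b-a)\big)^{1/2}$$
is an isomorphism $V\to H$ and $H\to V^*$. Put $X=H\times H$, $X^-=V^*\times V^*$, and
$$U=(U_1,U_2)=(Bu,\ u'+au).$$
The map $(u,u')\mapsto U$ is an isomorphism $V\times H\to X$. Substitution turns (5) into the following equation for $U\in C(X)\cap C^1(X^-)$:
$$U'=JU+\Phi(U),\qquad J=\begin{pmatrix}0&B\\-B&0\end{pmatrix},\qquad \Phi(U)=\begin{pmatrix}-aU_1\\-(b-a)U_2+N(B^{-1}U_1)\end{pmatrix}.\tag{6}$$
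Conversely, given such a $U$, put $u=B^{-1}U_1$. The first row of (6) says that $U_2=u'+au$, and the second row is then (5).

By the spectral theorem,
$$S(t)=\begin{pmatrix}\cos tB&\sin tB\\-\sin tB&\cos tB\end{pmatrix}$$
is a strongly continuous unitary group on both $X$ and $X^-$. For $Z\in X$ it satisfies $\frac d{dt}S(t)Z=JS(t)Z=S(t)JZ$ in $X^-$. Put $W(t)=S(-t)U(t)$. By the product rule in $X^-$, equation (6) is equivalent to
$$W'=S(-t)\,\Phi\big(S(t)W\big).\tag{7}$$

**Local existence and uniqueness.** The right side of (7) is a continuous map $\mathbb R\times X\to X$. Integrating (7) therefore shows that $W$ is $C^1$ with values in $X$, so (7) is an ordinary differential equation in $X$.

Its right side is Lipschitz in $W$ on bounded sets, uniformly in $t$. By the Picard–Lindelöf theorem, each initial value has a unique maximal solution, and this solution is global if it stays bounded.

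**Global existence and decay.** Since $S(t)$ is unitary and $b-a>a$,
$$\frac12\frac d{dt}\|W\|^2=\operatorname{Re}\,(\Phi(U),U)\le-a\|W\|^2+C_1\|W\|^{p+1}.\tag{8}$$
Choose $\rho>0$ with $C_1\rho^{p-1}\le a-\gamma$. By (8), $e^{\gamma t}\|W(t)\|$ is nonincreasing as long as $\|W(t)\|\le\rho$. So if $\|W(0)\|<\rho$, the norm never reaches $\rho$. The solution is then global, and
$$\|U(t)\|=\|W(t)\|\le e^{-\gamma t}\|U(0)\|.\qquad\blacksquare$$

## 3. Proof of Theorem 1

We use the following embedding, proved in Section 4.

**Lemma 3.** *If $2<q<\infty$ and $s\ge Q/2-Q/q$, then $\|u\|_q\le C\|u\|_{H^s}$.*

Write $\Lambda u=(u,\mathcal R^{1/\nu}u,\dots,\mathcal R^{\ell/\nu}u)$ and $N(u)=F(\Lambda u)$. Condition (3) says exactly that
$$\frac\nu2-\ell\ge\frac Q2-\frac Q{2p}.$$
Lemma 3 and the spectral theorem therefore give
$$\|\Lambda u\|_{2p}\le C\|\Lambda u\|_{H^{\nu/2-\ell}}\le C\|u\|_{H^{\nu/2}}.$$
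By (2) and Hölder's inequality,
$$\begin{aligned}\|N(u)-N(v)\|_2&\le C\big(\|\Lambda u\|_{2p}^{p-1}+\|\Lambda v\|_{2p}^{p-1}\big)\|\Lambda(u-v)\|_{2p}\\&\le C\big(\|u\|_{H^{\nu/2}}^{p-1}+\|v\|_{H^{\nu/2}}^{p-1}\big)\|u-v\|_{H^{\nu/2}}.\end{aligned}$$
Also $N(0)=0$. Apply Proposition 2 with $H=L^2(G)$, $A=\mathcal R$ and $V=H^{\nu/2}$. $\blacksquare$

**Remark (the decay statements in [RT]).** Estimate (4) bounds $\|\partial_t^\alpha\mathcal R^\beta u(t)\|_2$ for $(\alpha,\beta)=(1,0)$, and for $\alpha=0$ with $0\le\beta\le1/2$. This covers Theorems 3.2 and 4.7 of [RT]. It also covers Theorem 4.6, whose proof lists the intended pairs as $(1,0)$ and $(0,j/\nu)$ for $0\le j\le\nu/2$.

The statement of Theorem 4.6 abbreviates this list as $\alpha+\nu\beta\le\nu/2$. That is accurate for $\nu=2$, but in general it should read $\alpha+2\beta\le1$. For $\nu\ge4$ the printed condition would admit $(1,1/\nu)$, for which the estimate fails even when $F=0$. Indeed, boundedness of $\|\mathcal R^{1/\nu}u'(t)\|_2$ as $t\downarrow0$ forces $u_1\in H^1$.

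## 4. The Sobolev embedding from hypoellipticity

Lemma 3 is known [FR, §4.4]. We prove it here so that the argument does not depend on the theory behind that reference.

Let $E_r=\mathbf 1_{(0,r]}(L)$ be the spectral projections of $L$. Since $L\ge1$, we have $E_r=0$ for $r<1$.

**Lemma 4.** *If $v=E_rv$, then $\|v\|_\infty\le Cr^{Q/2}\|v\|_2$.*

*Proof.* Fix an integer $k$ with $\mu:=k\nu>Q$, and let $P$ be the differential operator $\mathcal R^k$. It is hypoelliptic and homogeneous of degree $\mu$. Since $P$ is symmetric, its transpose $P^t$ is its complex conjugate, and so has the same two properties.

**A parametrix.** Consider the functions $u\in L^2$ that are supported in the closed unit ball and satisfy $Pu\in C^\infty(G)$. They form a Fréchet space under the norms $\|u\|_2+\|Pu\|_{C^d}$, $d\ge0$. By hypoellipticity they are bounded. The closed graph theorem gives $C$ and $d$ such that
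$$\|u\|_\infty\le C\big(\|u\|_2+\|Pu\|_{C^d}\big).$$
Take a ball $\omega$ about $0$, inside the unit ball, with $C|\omega|^{1/2}\le\frac12$. For $u\in C_c^\infty(\omega)$ we can absorb the $L^2$ term, obtaining $|u(0)|\le2C\|Pu\|_{C^d}$.

By the Hahn–Banach theorem, the functional $Pu\mapsto u(0)$ extends to a distribution $K_0$ on $\omega$. Thus $P^tK_0=\delta_0$, and $K_0$ is smooth away from $0$. Multiplying by a cutoff equal to $1$ near $0$ gives a compactly supported distribution $K$ with
$$P^tK=\delta_0-\phi,\qquad\phi\in C_c^\infty(G).\tag{9}$$

**The parametrix is bounded.** Put $\Theta K=2^{Q-\mu}K\circ D_2$. By homogeneity,
$$P^t\Theta K=\delta_0-2^Q\phi\circ D_2.$$
So $\psi=K-\Theta K$ belongs to $C_c^\infty$, by hypoellipticity. For every test function $\varphi$,
$$\langle\Theta^jK,\varphi\rangle=2^{-j\mu}\langle K,\varphi\circ D_{2^{-j}}\rangle\longrightarrow0,$$
because $K$ has compact support and each derivative of $\varphi\circ D_{2^{-j}}$ is bounded uniformly in $j\ge0$. Telescoping gives $K=\sum_{j\ge0}\Theta^j\psi$. Since
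$$\|\Theta^j\psi\|_\infty=2^{j(Q-\mu)}\|\psi\|_\infty$$
and $\mu>Q$, the series converges uniformly. Hence $K$ is a bounded function with compact support, and $K\in L^2$.

**Scaling.** For smooth $v$, equation (9) gives
$$|v(0)|=\Big|\int\phi\,v+\int K\,Pv\Big|\le C\big(\|v\|_2+\|Pv\|_2\big).$$
Applying this to $x\mapsto v(gD_{1/r}x)$ for each $g\in G$, we get
$$\|v\|_\infty\le Cr^{Q/2}\big(\|v\|_2+r^{-\mu}\|Pv\|_2\big).$$
This extends to every $v\in L^2$ with $Pv\in L^2$. Indeed, apply it to $\eta*v$, where $\eta\in C_c^\infty$ runs through an approximate identity, and use $P(\eta*v)=\eta*Pv$.

Finally, if $v=E_rv$, the spectral theorem gives $\|Pv\|_2\le r^\mu\|v\|_2$. $\blacksquare$

*Proof of Lemma 3.* Since $L\ge1$, we may assume $s=Q/2-Q/q$. Normalise $\|L^su\|_2=1$. The function $v_r=(E_r-E_{r/2})u$ satisfies $\|v_r\|_2\le(r/2)^{-s}$, so Lemma 4 gives $\|v_r\|_\infty\le Cr^{Q/q}$. Summing over $r,r/2,r/4,\dots$ gives
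$$\|E_ru\|_\infty\le Mr^{Q/q}\qquad(r>0),$$
with $M$ independent of $u$ and $r$.

Wherever $|u|>2Mr^{Q/q}$, we therefore have $|u-E_ru|>Mr^{Q/q}$. By the layer-cake formula, Chebyshev's inequality and Tonelli's theorem,
$$\begin{aligned}\|u\|_q^q&=(2M)^qQ\int_0^\infty r^{Q-1}\,\big|\{|u|>2Mr^{Q/q}\}\big|\,dr\\&\le C\int_0^\infty r^{2s-1}\|u-E_ru\|_2^2\,dr\\&=C\int\Big(\int_0^\lambda r^{2s-1}\,dr\Big)\,d\|E_\lambda u\|_2^2=\frac C{2s}\|L^su\|_2^2=\frac C{2s}.\qquad\blacksquare\end{aligned}$$
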